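# Exact conductivity and mass-independent bounds for holographic $p$-wave superconductors with higher order corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the probe holographic $p$-wave superconductor with gauge Lagrangian $\mathcal F+b\mathcal F^2$ in Einstein and Gauss-Bonnet gravity. For a heavy vector field we solve the condensed phase exactly at every temperature and prove convergence to this solution. At $b=0$ and $T\to0$ the real part of the conductivity follows in closed form at all frequencies. It reaches half of its vacuum value at $8.3\,T_c$, $8.0\,T_c$ and $7.7\,T_c$ in $d=4,5,6$, and the Gauss-Bonnet term stretches the curve by an explicit factor. For every mass above the Breitenlohner-Freedman bound and every $b\ge0$, we prove that a unique nodeless condensate exists at all $0<T<T_c$ and that the transition is of second order. We also bound the superfluid density from below, independently of the mass and of $b$. In $d=4$ the bound is $n_s(0)>\pi T_c$. Finally, we prove that the Gauss-Bonnet coupling lowers $T_c$ throughout the causality windows of $d=5,6$, and that for negative mass squared this trend reverses near the Chern-Simons point.

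## I. INTRODUCTION

The gauge/gravity duality describes a strongly coupled superconductor by a black hole that grows charged hair below a critical temperature [1]. A well-known outcome is a depletion of the optical conductivity below $\omega_g\approx8T_c$, found numerically for a range of masses and dimensions [2]. Curvature corrections lower $T_c$ and raise this ratio [3]. Analytic estimates of the gap have relied on trial functions or approximate profiles [4,5].

A $p$-wave order can be modelled by a Yang-Mills field [6] or by a charged vector field [7]. Mohammadi and Sheykhi [8] added $\mathcal F^2$ and Gauss-Bonnet terms to the vector model and solved it numerically for a few parameter values in $d=4,5,6$. They found that $T_c$ falls with the mass $m$, the nonlinearity $b$ and the Gauss-Bonnet coupling $\alpha$, and that the gap moves up with $b$ and $\alpha$. They left open whether other values of $m$ and $b$ give a first order transition. Later numerical work treats other dimensions and competing orders [9,10]. It also shows that the minimum of $\mathrm{Im}\,\sigma$ is an unreliable marker of the gap when $b\neq0$ [10].

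The closest exact result is due to Yu [11]. That paper solves the Maxwell $s$-wave model in $d=5$ at the Breitenlohner-Freedman (BF) mass with a tuned quartic coupling, and obtains its superfluid fraction and low-frequency response. It also proves that a nodeless condensate of the Abelian Higgs model, when one exists, minimizes the free energy.

In this work we show that the model of [8] becomes exactly solvable for a heavy vector field, with both corrections present and no added coupling. The condensate is then a Thomas-Fermi shell, a bosonic analogue of the electron clouds of [12]. For $b=0$ this gives the whole absorption curve, and the gap ratio, without fitted input. At arbitrary mass we prove existence and uniqueness of the condensate, exclude first order transitions, and determine how $T_c$ and the superfluid weight depend on the couplings. As in [8], we use the probe limit, the homogeneous ansatz and standard quantization. All decimals that we derive are evaluations of explicit formulas.

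Section II treats condensation and conductivity in Einstein gravity. Section III does the same in Gauss-Bonnet gravity, and Section IV summarizes the results.

## II. HOLOGRAPHIC $p$-WAVE SUPERCONDUCTOR IN EINSTEIN GRAVITY

### A. The model and condensation of the vector field

The matter Lagrangian is
$$\mathcal L_m=\mathcal F+b\mathcal F^2-\tfrac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}-m^2\rho^\dagger_\mu\rho^\mu ,\qquad b\ge0,\tag{1}$$
with $\mathcal F=-\frac14F_{\mu\nu}F^{\mu\nu}$ and $\rho_{\mu\nu}=(\nabla_\mu-iA_\mu)\rho_\nu-(\mu\leftrightarrow\nu)$. In $d\ge4$ bulk dimensions we put $n=d-2$ and $a=(n-1)/2$. The background is
$$ds^2=-fdt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2},\qquad f=r^2g,\qquad T=\frac{(n+1)r_+}{4\pi}.\tag{2}$$
In Einstein gravity $g=1-y$, where $y=(r_+/r)^{n+1}$, and the AdS radius is $L=1$. We keep $L$ for later use. Unless Einstein gravity is specified, we need only that $g$ is smooth in $y\in[0,1]$, has a simple zero at the horizon, increases with $r$ to $L^{-2}$, and obeys
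$$rg'\ge a\,(L^{-2}-g).\tag{3}$$

Take $\rho_x=\psi(r)$ real and $A_t=\phi(r)$. Define $\ell(E)=E^2/2+bE^4/4$, $D=\ell'$ and $w=r^{n-4}/g$. In terms of the electric flux $q=r^nD(\phi')$, the field equations of [8] are
$$q'=2w\psi^2\phi,\qquad (r^ng\psi')'=(m^2r^{n-2}-w\phi^2)\psi .\tag{4}$$
We assume that the mass is above the BF bound, so that $\nu=\sqrt{a^2+\bar m^2}>0$ with $\bar m=mL$. A solution is regular at the horizon, with $\phi(r_+)=0$. At infinity it obeys $\psi\simeq\langle J_x\rangle r^{-a-\nu}$, $\phi\to\mu$ and $q\to Q=(d-3)\rho>0$.

The free energy at fixed charge is the on-shell value of
$$\Omega[\psi,\phi]=K[\psi]-\int w\phi^2\psi^2+I_Q[\phi],\tag{5}$$
$$K[\psi]=\int\big(r^ng\psi'^2+m^2r^{n-2}\psi^2\big),\qquad I_Q[\phi]=\int\big(Q\phi'-r^n\ell(\phi')\big).$$
Unmarked integrals are over $r>r_+$, and $C$ denotes a constant that may change from line to line. In this subsection we scale $r_+$ to 1.

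*Function spaces.* Let $\mathcal H$ consist of the functions with $\psi(\infty)=0$ and $\|\psi\|^2=\int r^ng\psi'^2<\infty$. Smooth functions that vanish at large $r$ are dense in it. Put $\psi=r^{-a}v$ and let a dot denote $d/d\tau$, with $\tau=\ln r$. Integration by parts gives
$$K=\int\Big\{g\dot v^2+\Big[\frac{\nu^2}{L^2}+a\big(rg'-a(L^{-2}-g)\big)\Big]v^2\Big\}d\tau .\tag{6}$$
By (3), $K$ is equivalent to $\|\psi\|^2$.

Potentials are required to have $\phi(1)=0$ and $\int r^n\ell(\phi')<\infty$. The Cauchy-Schwarz inequality gives
$$\psi(r)^2\le\|\psi\|^2\int_r^\infty\frac{d\bar r}{\bar r^ng},\qquad \phi^2\le C\min(r-1,1).$$
By dominated convergence, $\int w\phi^2\psi^2$ is therefore finite and weakly continuous in $\psi$. We call $\phi$ *subcritical* if $\int w\phi^2\chi^2\le K[\chi]$ for all $\chi\in\mathcal H$.

Critical points of $\Omega$ in these spaces are solutions in the above sense. Indeed, they satisfy $r^ng\psi'=\int_1^r(m^2\bar r^{n-2}-w\phi^2)\psi$, which makes $\psi$ bounded and then smooth at the horizon. Finiteness of the norm removes the falloff $r^{-a+\nu}$.

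*The potential at fixed $\psi$.* The functional $-\Omega[\psi,\cdot]$ is strictly convex and coercive. So $\Omega[\psi,\cdot]$ has a unique maximizer $\phi=\phi[\psi]$, and $\ell''\ge1$ gives
$$\Omega[\psi,\phi]-\Omega[\psi,\tilde\phi]\ge\tfrac12\int r^n(\phi'-\tilde\phi')^2 .\tag{7}$$
Comparison with $|\phi|$ shows that $\phi\ge0$. Hence $q=Q-2\int_r^\infty w\psi^2\phi$ is nondecreasing and $q(1)\ge0$. If $q(1)$ vanished, we would have $q'\le C\psi^2q$ locally, and so $q\equiv0$. Thus
$$0<q\le Q,\qquad 0<\phi\le\phi_Q:=\int_1^rD^{-1}(Q/\bar r^n)\,d\bar r\quad(r>1),\tag{8}$$
where $\phi_Q$ is the normal phase potential. Adding (7) for two vector fields gives
$$\int r^n(\phi_1'-\phi_2')^2\le\int w\phi_Q^2\,|\psi_1^2-\psi_2^2|,$$
so $\phi[\psi]$ depends continuously on $\psi$. Every solution has $\phi=\phi[\psi]$, and its free energy is $G[\psi]:=\max_\phi\Omega[\psi,\phi]$.

*Critical temperature.* Let
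$$\lambda(Q)=\max_{\chi}\ \frac{1}{K[\chi]}\int w\phi_Q^2\chi^2 .\tag{9}$$
This is the top eigenvalue of a compact Sturm-Liouville operator. It is simple and has a positive eigenfunction. It increases continuously and strictly from $0$ to $\infty$ with $Q$, so $\lambda(Q_c)=1$ has exactly one root. Restoring $r_+$, we define
$$T_c=\frac{n+1}{4\pi}\Big(\frac{Q}{Q_c}\Big)^{1/n}.\tag{10}$$
Raising $m^2$ raises $K$, and raising $b$ lowers $\phi_Q$ pointwise. Both changes strictly lower $T_c$. We write $\phi_c=\phi_{Q_c}$ and let $u>0$ be the eigenfunction at $Q_c$, with $K[u]=1$.

A solution with $\psi\not\equiv0$ has $\phi<\phi_Q$. It therefore obeys $K[\psi]=\int w\phi^2\psi^2<\lambda(Q)K[\psi]$, which requires $Q>Q_c$.

*Existence.* The functional $G$ is a supremum of weakly lower semicontinuous functionals, and $G\ge K$. It thus has a minimizer, which we may take to be nonnegative. For $\psi_\epsilon=\psi+\epsilon\chi$ we have
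$$0\le G[\psi_\epsilon]-G[\psi]\le\Omega\big[\psi_\epsilon,\phi[\psi_\epsilon]\big]-\Omega\big[\psi,\phi[\psi_\epsilon]\big].$$
Dividing by $\epsilon$ and letting $\epsilon\to0^\pm$ yields the second equation in (4). For $Q>Q_c$ and small $\epsilon$,
$$G[\epsilon u]-G[0]\le\epsilon^2\Big(1-\int w\,\phi[\epsilon u]^2u^2\Big)<0 .$$
The minimizer is then nonzero. As a nonnegative solution of a linear equation, it is strictly positive.

*Uniqueness.* This step is the counterpart of the energy identity of [11]. For any solution with $\psi>0$, Jacobi's identity
$$K[\chi]-\int w\phi^2\chi^2=\int r^ng\,\psi^2\big[(\chi/\psi)'\big]^2$$
holds on a dense set of $\chi$, so $\phi$ is subcritical. It follows that
$$G[\chi]\ge\Omega[\chi,\phi]\ge I_Q[\phi]=G[\psi].\tag{11}$$
Equality forces $\phi[\chi]=\phi$, and the first equation in (4) then gives $\chi^2=\psi^2$.

*Order of the transition.* Every subcritical $\tilde\phi$ obeys $I_Q[\tilde\phi]\le\Omega[\psi,\tilde\phi]\le G[\psi]$. In both phases the equilibrium free energy is therefore
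$$F(Q)=\max\{I_Q[\phi]:\ \phi\ \text{subcritical}\}.\tag{12}$$
The constraint does not involve $Q$, so $F$ is convex. Adding (7) for two charges gives
$$(Q_1-Q_2)(\mu_1-\mu_2)\ge\int r^n(\phi_1'-\phi_2')^2\ge(n-1)(\mu_1-\mu_2)^2 .\tag{13}$$
Thus $F'=\mu$ is Lipschitz. At general $r_+$ the free energy is $r_+^{n+1}F(Q/r_+^n)$, so the entropy is continuous at every temperature.

Now let $Q\downarrow Q_c$ and write $\psi=\varepsilon u_Q$ with $K[u_Q]=1$. By (13), $\phi\to\phi_c$. Since the top eigenvalue is simple, $u_Q\to u$ in $\mathcal H$. The first equation in (4) then gives $\varepsilon\to0$ and, uniformly in $r$,
$$\phi'-\phi_c'=\frac{Q-Q_c-\varepsilon^2\eta+o(Q-Q_c+\varepsilon^2)}{r^nD'(\phi_c')},\qquad \eta(r)=2\int_r^\infty wu^2\phi_c .$$
The two eigenvalue equations imply $\int w(\phi^2-\phi_c^2)u_Qu=0$. We integrate this by parts and insert the last formula. With $c_j=\int\eta^j/[r^nD'(\phi_c')]>0$, the outcome is
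$$\varepsilon^2\simeq\frac{c_1}{c_2}(Q-Q_c),\qquad \mu-\mu_c\simeq\Big(c_0-\frac{c_1^2}{c_2}\Big)(Q-Q_c).\tag{14}$$
On the normal side $d\mu/dQ=c_0$, so $F''$ jumps. The boundary coefficient of $u_Q$ tends to that of $u$, because $\phi$ enters the second equation in (4) as a uniformly $O(r^{-2})$ perturbation at large $r$. We have shown the following.

**Result 1.** *For all $d\ge4$, $\nu>0$ and $b\ge0$, there is no hair at $T\ge T_c$. At each $0<T<T_c$ there is exactly one solution with $\psi>0$, and up to the sign of $\psi$ it is the unique minimum of the free energy. The transition is of second order, with $\langle J_x\rangle\propto(T_c-T)^{1/2}$ near $T_c$, and no first order transition occurs at any temperature. At fixed $\rho$, $T_c$ strictly decreases with $m^2$ and with $b$.*

*The heavy vector field.* Let $m\to\infty$ with $\beta=bm^2$ and $\hat Q=Q/m$ fixed. Write $\phi=m\varphi$ and $q=m\hat q$. A hat on $D$ or $I$ means that $(b,Q)$ is replaced by $(\beta,\hat Q)$. Then
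$$\frac{\Omega}{m^2}=\frac{\|\psi\|^2}{m^2}+\Omega_\infty,\qquad \Omega_\infty[\psi,\varphi]=\hat I[\varphi]+\int r^{n-2}\Big(1-\frac{\varphi^2}{f}\Big)\psi^2 .\tag{15}$$
Put $S=\sqrt f$, and let $\kappa$ be the largest $\hat Q$ whose normal potential obeys $\varphi_{\hat Q}\le S$. For $\hat Q\le\kappa$ this potential is subcritical. For $\hat Q>\kappa$, a fixed test function supported where $\varphi_{\hat Q}>S$ violates subcriticality at large $m$. Hence $Q_c/m\to\kappa$. At $\beta=0$, with $z=1/r$,
$$\kappa=(n-1)\min_{0<z<1}\frac{\sqrt g}{z(1-z^{n-1})}.\tag{16}$$

Where $\varphi=S$, the flux is $\mathcal Q(r)=r^n\hat D(S')$. This function diverges at both ends and obeys
$$\frac{r\mathcal Q'}{\mathcal Q}=n-(n+1)\gamma\Lambda,\qquad\gamma=\frac{1+3\beta S'^2}{1+\beta S'^2},\qquad\Lambda=\frac{d\ln S'}{d\ln y}.\tag{17}$$
In Einstein gravity $S'=(1+ay)/\sqrt{1-y}$, so $\Lambda=\frac{ay}{1+ay}+\frac{y}{2(1-y)}$. The product $\gamma\Lambda$ increases with $y$, and $\mathcal Q$ has a single minimum.

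Let $r_1$ be the radius at which $\varphi_\kappa$ touches $S$, so that $\mathcal Q(r_1)=\kappa$. The derivative of $S-\varphi_\kappa$ has the sign of $\mathcal Q-\kappa$, and it must be negative somewhere before $r_1$. Hence $\mathcal Q$ increases on $[r_1,\infty)$. For $\hat Q>\kappa$, define $r_2>r_1$ by $\mathcal Q(r_2)=\hat Q$ and set
$$q_0=\begin{cases}\kappa,&r\le r_1,\\ \mathcal Q(r),&r_1\le r\le r_2,\\ \hat Q,&r\ge r_2,\end{cases}\qquad r^n\hat D(\varphi_0')=q_0,\qquad\psi_0^2=\frac{q_0'}{2wS}.\tag{18}$$
Then $\varphi_0=S$ on the shell $[r_1,r_2]$, and $\varphi_0/S<1$ off it. Moreover $\varphi_0$ is a stationary point of the concave functional $\Omega_\infty[\psi_0,\cdot]$, so it is the maximizer.

To prove convergence, let $\tilde\psi$ be $\psi_0$ cut off linearly over a distance $1/m$ inside each edge of the shell. Then $\|\tilde\psi\|^2=O(m)$ and $\int|\tilde\psi^2-\psi_0^2|=O(1/m)$. For the true solution $(\psi,\phi)$, Eq. (11) gives
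$$m^{-2}\Omega[\psi,\phi]\le m^{-2}\Omega[\tilde\psi,\phi]\le\Omega_\infty[\psi_0,\varphi]+C/m\le\hat I[\varphi_0]+C/m .$$
Combining this with (7) for $\tilde\phi=m\varphi_0$, we obtain
$$\tfrac12\int r^n(\varphi'-\varphi_0')^2+\int r^{n-2}\Big(1-\frac{\varphi_0^2}{f}\Big)\psi^2\le\frac Cm .\tag{19}$$
The first term and the monotonicity of $\hat q$ give $\hat q(r)\to q_0(r)$ for $r>1$. Near the horizon $\hat q'\le C\psi^2$, so the second term gives convergence at $r=1$ too. Monotone functions that converge pointwise to a continuous function on $[1,\infty]$ converge uniformly.

**Result 2.** *For every $\beta\ge0$, $Q_c/m\to\kappa$ as $m\to\infty$. At each $0<T<T_c$, the flux and potential converge uniformly to (18), and $\psi^2\to\psi_0^2$ weakly. The flux through the horizon is $\kappa r_+^n$, so the condensate carries the fraction $1-(T/T_c)^{d-2}$ of the charge.*

In $d=4$ the minimum in (16) lies at the root $z=0.5747$ of $z^3+2z^2+2z=2$. This gives $\kappa^2=13.56$ and $T_c\simeq0.1244\sqrt{\rho/m}$. At large mass one may replace $m$ by $a+\nu$. Doing so at $m^2=0$ and $3/4$ gives $T_c/\sqrt\rho=0.124$ and $0.102$, against $0.125$ and $0.102$ in [8]. This agreement at small mass is an observation and does not follow from (19).

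### B. Electrical conductivity

As in [8], we perturb by $\delta A_y=A(r)e^{-i\omega t}$, with $\omega>0$. The linearized equation is
$$\Pi=f\mathcal YA',\qquad\Pi'=\Big(U-\frac{\omega^2\mathcal Y}{f}\Big)A,\tag{20}$$
$$\mathcal Y=r^{n-2}(1+b\phi'^2),\qquad U=2r^{n-4}\psi^2=\frac{gq'}{\phi}.$$
Define $\Sigma=i\Pi/(\omega A)$. The ingoing condition is $\Sigma=\mathcal Y$ at the horizon, and $|A|^2\,\mathrm{Re}\,\Sigma$ is a positive constant. Counterterms affect only $\mathrm{Im}\,\sigma$, so $\mathrm{Re}\,\sigma=\mathrm{Re}\,\Sigma(\infty)$. In $d=4$, $\sigma=\Sigma(\infty)$.

We need two facts. First, the transfer matrices of (20) are real and unimodular. They therefore act on $\Sigma$ as hyperbolic isometries of the right half plane. Second, following the scattering picture of [13], let $R=(\mathcal Y-\Sigma)/(\mathcal Y+\Sigma)$. Then $|R|<1$ and
$$R'=\frac{2i\omega}{f}R+\frac{\mathcal Y'}{2\mathcal Y}(1-R^2)-\frac{iU}{2\omega\mathcal Y}(1+R)^2 .$$
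The first term only rotates $R$, so
$$|R(r)|\le\int_{r_+}^r\Big(\frac{|\mathcal Y'|}{\mathcal Y}+\frac{2|U|}{\omega\mathcal Y}\Big).\tag{21}$$

*The limit $m\to\infty$.* By Result 2, $\mathcal Y/r^{n-2}$ and the primitive of $U$ converge uniformly. Transfer matrices thus converge on compact intervals outside the horizon, as one sees by using the variable $\Pi-A\int^rU$.

Near the horizon $|\mathcal Y'|/\mathcal Y\le C(1+q'/q)$. At $r=r_++\delta$ the right side of (21) therefore has upper limit $O(\delta)$, and the same bound holds for the limiting problem. The hyperbolic distance between the two values of $\Sigma$ is then $O(\delta)$ at every larger radius, with a constant independent of $\delta$. Hence $\Sigma(r)$ converges.

At large $r$, Gronwall's inequality bounds $A$ and $\Pi/r^{n-2}$ uniformly, because $\int U$ is bounded. Thus $|A(\infty)-A(r)|\le C/r$, and conservation of $|A|^2\mathrm{Re}\,\Sigma$ shows that $\mathrm{Re}\,\sigma$ converges. In $d=4$ the tail of $\int|\Pi'|$ is uniformly small, so $\sigma$ itself converges.

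*The limit $T\to0$.* Now $r_1\to0$ and $r_2\to r_*=[\hat Q/\hat D(1/L)]^{1/n}$. Inside the shell $\varphi_0'\to1/L$ and $U/\mathcal Y\to n/L^2$.

To find the infrared boundary condition, put $h=f\mathcal Y'/(2\mathcal Y)$. The function $\sqrt{\mathcal Y}A$ obeys (20) with $\mathcal Y$ replaced by 1 and $U$ replaced by $V=U/\mathcal Y+h'+h^2/f$. For $r<r_2$, both $h/r$ and $U/\mathcal Y$ are fixed piecewise smooth functions of $y$. So $V$ is bounded, apart from a delta function of weight $O(r_+)$ at $r_1$. Applying (21) to this equation gives $\Sigma/\mathcal Y=1+O(\delta/\omega)$ at $r=\delta$, uniformly in $r_+<\delta$. The isometry argument then selects
$$A=r^{-a}H_{a+1}(\omega L^2/r),\qquad r<r_*,\tag{22}$$
where $H$ is the Hankel function of the first kind. This holds for every $\beta$.

For $\beta=0$ the exterior solution is $r^{-a}(\mathcal C_1J_a+\mathcal CY_a)$, with the same argument. Matching at $r_*$ gives
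$$\mathcal C=\frac{\pi x}{2}\big(J_aH_{a+1}'-J_a'H_{a+1}\big)(x),\qquad x=\frac{\omega L^2}{r_*}.$$
The conserved quantity is $|A|^2\mathrm{Re}\,\Sigma=2/(\pi\omega L^2)$, and $A(\infty)=-\mathcal C\,\Gamma(a)(2/\omega L^2)^a/\pi$. The Bessel recurrences now give the conductivity.

**Result 3.** *For $b=0$, in the limit $m\to\infty$ followed by $T\to0$,*
$$\mathrm{Re}\,\sigma=\frac{(2/\pi)^2\,\sigma_0(\omega)}{\big|x(J_aH_a+J_{a+1}H_{a+1})-nJ_aH_{a+1}\big|^2},\qquad\sigma_0=\frac{\pi}{\Gamma(a)^2}\Big(\frac{\omega L^2}{2}\Big)^{d-4}.\tag{23}$$
*Here $\sigma_0$ is the vacuum conductivity. The Bessel functions have argument $x=\omega/\omega_*$, where*
$$\frac{\omega_*}{T_c}=\frac{4\pi}{n+1}\,\frac{(L\kappa)^{1/n}}{L^2}.\tag{24}$$
*In $d=4$ the full complex conductivity is elementary:*
$$\sigma=\frac{2x^2+2ix-1-e^{2ix}}{2x^2+2ix-1+e^{2ix}},\qquad \mathrm{Re}\,\sigma=\frac{x^4}{(x^2-\sin^2x)^2+(x+\sin x\cos x)^2}.\tag{25}$$

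For (25), note that (22) gives $R=1/(2x^2+2ix-1)$ at $r_*$, and that $R$ acquires the phase $e^{2ix}$ on the way to the boundary.

At high frequency $\mathrm{Re}\,\sigma/\sigma_0\to1$. At low frequency $\mathrm{Re}\,\sigma/\sigma_0\simeq x^2/n^2$, so the gap is soft, as in the backreacted models of [13]. Table I lists the frequency $\omega_{1/2}$ at which the ratio rises through $1/2$.

| $d$ | $\kappa$ | $\omega_*/T_c$ | $\omega_{1/2}/\omega_*$ | $\omega_{1/2}/T_c$ |
|---|---|---|---|---|
| 4 | 3.683 | 8.04 | 1.03 | 8.3 |
| 5 | $2+2\sqrt2$ | 5.31 | 1.50 | 8.0 |
| 6 | 5.947 | 3.92 | 1.97 | 7.7 |

TABLE I. The absorption edge in Einstein gravity, from (16), (23) and (24).

The edge is smooth, so its position depends on the definition. For example, the first minimum of $\mathrm{Im}\,\sigma$ in (25) lies near $10\,T_c$.

*Superfluid weight at arbitrary mass.* We return to general $m$ and $b$. As $\omega\to0$ we have $\sigma\simeq in_s/\omega$, where $n_s=\Pi(\infty)$ for the regular static solution with $A(\infty)=1$. Below $T_c$ this solution is positive and increasing, so $n_s=\int UA>0$. Equations (4) and (20) give $(gAq-\phi\Pi)'=g'Aq$, and hence
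$$\mu\,n_s=\frac{Q}{L^2}-\int g'Aq .\tag{26}$$
This is a finite temperature form of the known equality between superfluid and total density at $T=0$ [14].

We next show that $n_s$ has a limit as $T\to0$ at fixed $Q$. Let $\mathcal S_0$ be the set of nondecreasing potentials on $[0,\infty)$ with $\phi(0)=0$ that are subcritical for $g\equiv L^{-2}$. Put $F_0=\sup_{\mathcal S_0}I_Q$. This is positive, because $\epsilon\min(r,1)\in\mathcal S_0$ for small $\epsilon$.

Testing subcriticality with a bump on $[r,2r]$ gives $\phi(r)\le Cr$, uniformly in $T$. Since $\phi(2r)\ge rD^{-1}(q(r)/(2r)^n)$, it follows that
$$q\le\min(Cr^n,Q).\tag{27}$$
By Helly's theorem, any sequence $T\to0$ has a subsequence along which $q$ converges pointwise. The limiting potential lies in $\mathcal S_0$, and $I_Q$ converges by (27). Thus $\limsup F\le F_0$.

Conversely, take $\phi\in\mathcal S_0$. The potential $(\phi-\epsilon)_+$ vanishes below some $r_\epsilon>0$. Let $\zeta$ rise linearly in $\tau$ from 0 to 1 over an interval of length $l$ ending at $r_\epsilon$, and equal 1 afterwards. Apply the subcriticality of $\phi$ to $\zeta\chi$. Since $L^2g\to1$ uniformly on the support of $\zeta$, Eq. (6) gives
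$$\int w(\phi-\epsilon)_+^2\chi^2\le\big(1+C/l+o(1)\big)K[\chi]\qquad(r_+\to0).$$
So $(1-\epsilon)(\phi-\epsilon)_+$ is allowed in (12) at small $r_+$. Letting $\epsilon\to0$ gives $\liminf F\ge F_0$.

Hence $F\to F_0$. By scaling, $F_0\propto Q^{1+1/n}$. Derivatives of convex functions converge when the limit is differentiable, so $\mu\to\mu_0=(1+1/n)F_0/Q$. The last term of (26) tends to zero by (27), because the measure $g'dr$ concentrates at $r=0$. Therefore
$$n_s(0)=\frac{Q}{L^2\mu_0}=\frac{n}{n+1}\,\frac{Q^2}{L^2F_0}.\tag{28}$$
Subcriticality does not involve $b$, while $I_Q$ decreases with $b$. So $n_s(0)$ is nondecreasing in $b$, and $n_s(0)/T_c^{n-1}$ strictly increases.

*A mass-independent bound in Einstein gravity.* By this monotonicity it suffices to take $b=0$. Define $r_0$ by $n_s(0)=(n-1)r_0^{n-1}$, and let $r_c$ be the horizon radius at $T_c$. With $M=\mu_0/r_0$ and $\mu_c=Q_c/(n-1)$,
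$$Mr_0^n=\frac{Q}{n-1}=\mu_cr_c^n .\tag{29}$$

We first bound $M$ from above. Since $q\le Q$, the limiting potential is at least $\mu_0(1-z^{n-1})_+$, where $z=r_0/r$. Subcriticality therefore gives
$$M^2\int_{z<1}z^2(1-z^{n-1})^2v^2d\tau\le\int(\dot v^2+\nu^2v^2)\,d\tau .$$
Choose $\dot v=\nu\theta v$, with $\theta=1$ for $z\ge1$ and $\theta=-1$ at $z=0$. The right side becomes $\int[\nu^2(1-\theta^2)+\nu z\theta_z]v^2d\tau$.

For $n=2$ take $\theta=1-2(1-z)^3(1+3z)$. Then $z\theta_z=24z^2(1-z)^2$ and
$$1-\theta^2=4z^2(1-z)^2(6+4z-31z^2+30z^3-9z^4).$$
The last bracket is at most $6+4z-10z^2<6.5$. For $n\ge3$ take $\theta=1-2(1-z^2)^3$. Then both $z\theta_z$ and $1-\theta^2$ are at most $12z^2(1-z^2)^2$. Thus
$$M^2\le26\nu^2+24\nu\quad(n=2),\qquad M^2\le12\nu^2+12\nu\quad(n\ge3).\tag{30}$$

We now bound $\mu_c$ from below. With $z=r_c/r$ and $W=z^2(1-z^{n-1})^2/g$, we have $\mu_c^2=\min K/\int Wv^2d\tau$. For any $p(z)$ that vanishes at both ends, insert $g\dot v^2\ge2pv\dot v-p^2v^2/g$ in (6). This gives
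$$K\ge\int(\nu^2+B)v^2d\tau,\qquad B=a(a+2)y+zp_z-p^2/g .$$
For $n=2$ take $p=\frac12z^2(1-z)(3-z)$. Then
$$B-3W=\frac{z^3\,[4(1-z)^2+1+z^3+z^4]}{4(1+z+z^2)}\ge0 .$$
Also $1/\max W=\kappa^2>13.5$, so $\mu_c^2\ge13.5\nu^2+3$. For $n\ge3$ take $p=z^2g/2$. Then
$$B=y\,[a(a+2)-(a+1)z^2]+gz^2(1-z^2/4)\ge\tfrac34W .$$
Here $W\le z^2(1-z^{n-1})$, which is at most $1/4$ for $n=3$, at most $0.4$ for $n=4,5$, and at most 1 always. Altogether,
$$(4/3)^{2n}\mu_c^2\ge42.6\nu^2+9.4\quad(n=2),\qquad(4/3)^{2n}\mu_c^2\ge22\nu^2+4\quad(n\ge3).\tag{31}$$
The differences between the right sides of (31) and (30) are quadratics in $\nu$ with negative discriminant. Hence $M<(4/3)^n\mu_c$, and (29) gives $r_0>\frac34r_c$.

To express this as a frequency, define $\omega_s$ by
$$\int_0^{\omega_s}\sigma_0\,d\omega=\frac\pi2\,n_s(0).\tag{32}$$
It is the width of a sharp gap whose missing weight equals that of the delta function. It is a measure of spectral weight and should not be identified with an absorption threshold. For $L=1$ one finds $\omega_s=2\,\Gamma(a+1)^{1/a}r_0$.

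**Result 4.** *For every mass above the BF bound, $\omega_s/T_c$ strictly increases with $b\ge0$. In Einstein gravity, for all $d\ge4$,*
$$n_s(0)>(d-3)\Big(\frac{3\pi T_c}{d-1}\Big)^{d-3}.\tag{33}$$
*In particular $\omega_s/T_c>4.9,\ 4.7,\ 4.5$ in $d=4,5,6$.*

This is a one-sided relation of the Homes type discussed in [15]. Its constants are not far from the best possible. For $b=0$ and $m^2>0$, the $T=0$ shell potential $m\varphi_0$ lies in $\mathcal S_0$. Using it in (28) gives $n_s(0)\le\frac{n-1}{n}(Q/m)^{1-1/n}$. Since $Q_c/m\to\kappa$, the best constants are at most about $6.3$, $6.1$ and $6.0$.

## III. HOLOGRAPHIC $p$-WAVE SUPERCONDUCTOR IN GAUSS-BONNET GRAVITY

### A. Conductor/superconductor phase transition

For $d\ge5$ and $\alpha<1/4$, in the normalization of [8],
$$g=\frac{1-\sqrt{1-4\alpha(1-y)}}{2\alpha}.\tag{34}$$
Put $k=L^{-2}-1\in(-1,1)$, so that $\alpha=k/(1+k)^2$ increases with $k$. In terms of $\xi=1-L^2g\in[0,1]$,
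$$y=\xi(1-k+k\xi),\qquad s:=1+\frac{2k\xi}{1-k}>0,\qquad P:=\frac{y}{y_\xi}=\frac\xi2\Big(1+\frac1s\Big).\tag{35}$$
Since $L^2rg'=(n+1)P\ge a\xi$, condition (3) holds. Result 1, Eq. (28) and the monotonicity in $b$ are therefore valid for all $\alpha<1/4$.

We vary $\alpha$ at fixed $\bar m^2$, as in [8]. From $g-\alpha g^2=1-y$ we find
$$\vartheta:=\frac{\partial_\alpha g}{\partial_\alpha L^{-2}}=\frac{(1-\xi)^2}{s}.$$
The normal potential does not depend on $\alpha$. First order perturbation theory for the simple eigenvalue (9) then shows that $dQ_c/d\alpha$ has the sign of
$$X=\int\Big(\vartheta\,r^nu'^2+\bar m^2r^{n-2}u^2+\frac{\vartheta}{g}\,w\phi_c^2u^2\Big).\tag{36}$$
This is positive for $\bar m^2\ge0$. For negative $\bar m^2$ we use Hardy's inequality in the variable $r^{n-1}-1$, which reads
$$a^2\int r^{n-2}u^2\le\int r^n(1-y^c)^2u'^2,\qquad c=\frac{d-3}{d-1}.$$
It gives $X>0$ for every $\bar m^2>-a^2$, provided $\sqrt\vartheta\ge1-y^c$. Because $1-y=(1-\xi)(1+k\xi)$, this condition is
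$$(1+k\xi)\sqrt s\le\frac{1-y}{1-y^c}.$$
It is immediate for $k\le0$. For $k>0$ we use $\sqrt s\le(1+s)/2$ and $\xi\le y/(1-k)$ to get
$$(1+k\xi)\sqrt s\le1+\frac{k(y+\xi)}{1-k}\le1+\Big[\frac1{(1-k)^2}-1\Big]y .$$
On the other hand,
$$\frac{1-y}{1-y^c}=1+y\,\frac{y^{c-1}-1}{1-y^c}\ge1+\Big(\frac1c-1\Big)y,$$
since $y^{c-1}-1\ge(1-c)\ln(1/y)$ and $1-y^c\le c\ln(1/y)$. The condition therefore holds whenever $k\le1-\sqrt c$.

Now let $\alpha\to1/4$. The ratio $g/(1-y)$ converges uniformly to a positive function, so the quadratic forms in (9) converge in norm. The limiting $K$ is still coercive by (6). Hence $Q_c$ converges, and $u$ converges in $\mathcal H$ to a nonzero limit. Meanwhile $0\le\vartheta\le L^4g^2$, and $\vartheta\to0$ at each $r$ because $s\to\infty$. Dominated convergence gives $X\to\bar m^2\int r^{n-2}u^2$, which is negative when $\bar m^2<0$.

**Result 5.** *Fix $\rho$, $\bar m^2$ and $b\ge0$. If $\bar m^2\ge0$, then $T_c$ strictly decreases with $\alpha$ for all $\alpha<1/4$. If $-a^2<\bar m^2<0$, it strictly decreases for*
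$$\alpha\le\alpha_d=\frac{1-\sqrt c}{(2-\sqrt c)^2},\tag{37}$$
*and it strictly increases for $\alpha$ sufficiently close to $1/4$.*

The values $\alpha_5=0.175$ and $\alpha_6=0.150$ exceed the causality limits $9/100$ and $1/8$ used in [8]. A similar turnaround was found numerically for a backreacting scalar in [16].

### B. Conductivity

Results 2 and 3 used one further property of the metric, namely that $\mathcal Q$ has a single minimum. We now verify it. Put $N=(n+1)/2\ge2$, $e=s^{-2}$ and $j=NP-\xi$. Then
$$S'=\frac{1+j}{L\sqrt{1-\xi}},\qquad P_\xi=\frac{1+e}2,\qquad PP_{\xi\xi}=\frac{e(e-1)}2,\qquad j_\xi=\frac{N-2+Ne}{2}\ge\frac{Ne}{2}.$$
The function $\Lambda=P\big[\frac1{2(1-\xi)}+\frac{j_\xi}{1+j}\big]$ is positive, so $\gamma$ is nondecreasing in $\xi$. By (17), it suffices to show that $\Lambda_\xi>0$ wherever $\Lambda<1$. Differentiation gives
$$(1+j)\Lambda_\xi>\frac{(1+j)P_\xi}{2}+j_\xi\Big[P_\xi-\frac{Pj_\xi}{1+j}\Big]+\frac{Ne(e-1)}2 .\tag{38}$$
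For $\alpha\le0$ we have $e\ge1$ and $P_\xi\ge1>\Lambda$, so every term on the right is nonnegative.

For $\alpha>0$ we have $e\le1$ and $P\le\xi$, and $j$ is concave with $j(0)=0$. Hence $Pj_\xi\le j$. By the inequality of arithmetic and geometric means, the right side of (38) is at least
$$\sqrt{(1+e)j_\xi}-\tfrac12(1-e)(j_\xi+Ne).$$
For $N\le5$,
$$\frac{(j_\xi+Ne)^2}{j_\xi}\le j_\xi+4Ne\le\frac{3+45e}{2}<4(1+e)^3 .$$
Since $(1-e)(1+e)\le1$, the preceding expression is positive. This covers $d\le11$.

At $b=0$, Eq. (23) shows that $\mathrm{Re}\,\sigma/\sigma_0$ is the same function of $\omega/\omega_*$ for all $\alpha$. Both $1/L$ and $\kappa$ increase with $\alpha$, because $g$ does. The ratio (24) therefore increases.

At arbitrary mass, write $F_0=\Phi(b)\,Q^{1+1/n}$ for $L=1$, where $\Phi$ is nonincreasing. At fixed $\bar m^2$, the substitution $\phi\to\phi/L^2$ gives $F_0=L^{-4}\,\Phi(b/L^4)(L^2Q)^{1+1/n}$. Equations (28) and (32) then yield
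$$\omega_s\propto Q^{1/n}\,L^{-2+2/n}\,\Phi(b/L^4)^{-1/(n-1)},\tag{39}$$
with a coefficient that depends only on $d$. This strictly increases with $\alpha$.

**Result 6.** *Results 2 and 3 hold for all $\alpha<1/4$ when $5\le d\le11$, and for $\alpha\le0$ in every $d\ge5$. In the heavy limit at $b=0$, raising $\alpha$ stretches the curve $\mathrm{Re}\,\sigma/\sigma_0$ rigidly along the $\omega/T_c$ axis, by the factor given by (16) and (24). For arbitrary mass and $b\ge0$, $\omega_s/T_c$ strictly increases with $\alpha$ wherever Result 5 shows that $T_c$ decreases. The lower bounds on $\omega_s/T_c$ in Result 4 thus persist for $0\le\alpha\le\alpha_d$.*

For example, in $d=5$ the minimum in (16) lies at $y=3-2\sqrt2$ when $\alpha=0$. Expanding (24) gives $\omega_{1/2}=8.0\,[1+0.97\alpha+O(\alpha^2)]\,T_c$.

## IV. SUMMARY AND CONCLUSION

We have solved the condensed phase of the holographic $p$-wave superconductor with $\mathcal F^2$ and Gauss-Bonnet corrections in the limit of a heavy vector field. For $b=0$ the zero temperature conductivity is given by (23) and (25). Its absorption edge lies close to $8T_c$ in $d=4,5,6$, and its dependence on $\alpha$ is explicit.

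For all masses above the BF bound and all $b\ge0$, the nodeless condensate exists, is unique and forms through a second order transition. In the probe limit this answers the question left open in [8]. The trends of $T_c$ reported there hold for all these $m$ and $b$, and throughout the causality windows of $d=5,6$. The trend with $\alpha$ reverses near $\alpha=1/4$ when $\bar m^2<0$. The gap measured by spectral weight grows with both corrections in these windows, and for $\alpha\ge0$ it has a lower bound independent of the mass and of $b$.

Several questions remain. For $\beta>0$ the background and the interior wave (22) are explicit, but we have not solved the exterior wave equation in closed form. Our finite mass statements concern $\omega_s$, and not the minimum of $\mathrm{Im}\,\sigma$. The best constant in (33) is undetermined. Backreaction and inhomogeneous instabilities lie outside our analysis.
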